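\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\setenumerate{leftmargin=*}
\let\eps\varepsilon
\def\NN{\mathbb{N}}
\def\Pr{\mathbf{P}}
\def\Exp{\mathbf{E}}
\def\RG{\mathbb{G}}
\def\RK{\mathbb{K}}
\def\dd{\,\mathsf{d}}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\esssup}{esssup}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\title{Connectivity versus minimum degree in inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80, 05C40}
\keywords{random graph, graphon, vertex connectivity, minimum degree, hitting time}

\begin{document}
\begin{abstract}
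Let $W$ be a connected graphon and let $g_W(\alpha)$ be the measure of its elements of degree at most $\alpha$. Hladk\'y and Viswanathan proved that if $g_W(\alpha)=o(\alpha)$ then $\RG(n,W)$ is asymptotically almost surely $K$-connected for each fixed $K$. Under a weaker hypothesis we determine the vertex connectivity of $\RG(n,W)$ asymptotically. We also show that in two natural processes associated with $W$, the connectivity equals the minimum degree at all steps simultaneously, until almost all edges have arrived or a cut of linear size intervenes.

We settle the two conjectures of Hladk\'y and Viswanathan on connectivity and minimum degree. Both are false in general, and for each of them we find exactly the tails $g_W$ that make it true. In particular, their hitting time conjecture holds whenever $g_W(\alpha)=o(\alpha)$.
\end{abstract}
\maketitle

\section{Introduction}
The vertex connectivity $\kappa(G)$ of a graph $G$ never exceeds its minimum degree $\delta(G)$. In homogeneous random graphs this bound is tight. Erd\H{o}s and R\'enyi~\cite{ER} showed that the properties $\kappa\ge K$ and $\delta\ge K$ have the same threshold for fixed $K$. Bollob\'as and Thomason~\cite{BT} proved that for every $K=K(n)$, asymptotically almost surely (a.a.s.) they are created by the same edge of the random graph process. This paper examines how much of this survives in random graphs sampled from a graphon.

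Let $\Omega=[0,1]$ carry the Lebesgue measure $\mu$; other probability spaces give no new models. A \emph{graphon} is a symmetric Borel function $W:\Omega^2\to[0,1]$. To obtain $\RG(n,W)$, give the vertices $v\in[n]$ independent uniform \emph{types} $x_v\in\Omega$, and then join each pair $uv$ independently with probability $W(x_u,x_v)$. The graphon is \emph{connected} if there is no set $X$ with $0<\mu(X)<1$ such that $W=0$ almost everywhere on $X\times(\Omega\setminus X)$. Put
\[
\deg_W(x):=\int_\Omega W(x,y)\dd y,\qquad S_W(\alpha):=\{x:\deg_W(x)\le\alpha\},\qquad g_W(\alpha):=\mu(S_W(\alpha)),
\]
and $\beta(W):=\essinf\deg_W$. Asymptotics in $\alpha$ always refer to $\alpha\searrow0$. Our starting point is the following result.

\begin{theorem}[Hladk\'y and Viswanathan~\cite{HV}]\label{thm:HV}
Let $W$ be a graphon and $G\sim\RG(n,W)$.
\begin{enumerate}[label=(\alph*)]
\item\label{HV:lin} A.a.s.\ $\delta(G)=(\beta(W)+o(1))n$.
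\item\label{HV:iso} If $g_W(\alpha)/\alpha\to\infty$ then a.a.s.\ $\delta(G)=0$.
\item\label{HV:con} If $g_W(\alpha)=o(\alpha)$ and $K$ is fixed then a.a.s.\ $\delta(G)\ge K$. If $W$ is also connected then a.a.s.\ $\kappa(G)\ge K$.
\end{enumerate}
\end{theorem}

Two graph processes $(G^m)_{m\ge0}$ have been associated with $W$. Both start from the edgeless graph and add one edge per step.
\begin{itemize}
\item In the \emph{incremental process} of~\cite{HV}, the types are sampled first, and a pair $uv$ is \emph{visible} if $W(x_u,x_v)>0$. Each step adds a missing visible pair, chosen with probability proportional to $W(x_u,x_v)$. We write $m_*$ for the number of visible pairs. After step $m_*$ the process either stops or adds uniformly random nonedges; this choice is irrelevant for our theorems.
\item In the \emph{uniform process} of Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e~\cite{GKP}, the edges of $\RG(n,W)$ are revealed in a uniformly random order. Here $m_*$ is the number of these edges.
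\end{itemize}
The \emph{hitting time} of a property is the first $m$ for which $G^m$ has it, or $\infty$ if there is none. The following conjectures appear in \cite[Section~4]{HV}.

\begin{conjecture}\label{conj:A}
If $W$ is connected, $K\in\NN$ and $G\sim\RG(n,W)$, then $\Pr[\delta(G)\ge K>\kappa(G)]\to0$.
\end{conjecture}

\begin{conjecture}\label{conj:B}
If $W$ is connected and $K\in\NN$, then in the incremental process the hitting times of $\kappa\ge K$ and of $\delta\ge K$ are a.a.s.\ equal.
\end{conjecture}

\subsection{Our results}
Our positive results need less than $g_W(\alpha)=o(\alpha)$. Elements of small degree may be more numerous, provided that they are rarely adjacent to one another.

\begin{definition}
Let $h_W(\alpha):=\int_{S_W(\alpha)^2}W$. A graphon $W$ is \emph{tame} if $g_W(\alpha)=O(\alpha)$ and $h_W(\alpha)=o(\alpha^2)$.
\end{definition}

Since $h_W\le g_W^2$, every graphon with $g_W(\alpha)=o(\alpha)$ is tame. So are $W(x,y)=xy$ and the indicator of $x+y\ge1$, whose tails are linear. To describe cuts of linear size, let
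\[
\sigma(W):=\inf\{1-\mu(X)-\mu(Y): X\cap Y=\emptyset,\ \mu(X)\mu(Y)>0,\ W=0\text{ a.e.\ on }X\times Y\},
\]
with $\sigma(W):=1$ if there are no such sets. Our first theorem replaces the constant $K$ in Theorem~\ref{thm:HV}\ref{HV:con} by the asymptotically optimal value. It covers the range between constant and linear minimum degree, which was left open in~\cite{HV}.

\begin{theorem}\label{thm:static}
Let $W$ be a connected tame graphon and $G\sim\RG(n,W)$.
\begin{enumerate}[label=(\alph*)]
\item If $\beta(W)=0$ then for every $\eps>0$ a.a.s.\ $\kappa(G)\ge(1-\eps)\delta(G)$.
\item If $\beta(W)>0$ then $\sigma(W)>0$ and a.a.s.\ $\kappa(G)=(\min\{\beta(W),\sigma(W)\}+o(1))n$.
\item\label{st:exact} If $\esssup W<1$, and $\beta(W)=0$ or $\beta(W)<\sigma(W)$, then a.a.s.\ $\kappa(G)=\delta(G)$.
\end{enumerate}
\end{theorem}

In the processes we get exact equality, at all steps at once, with no restriction on $\esssup W$.

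\begin{theorem}\label{thm:process}
Let $W$ be a connected tame graphon and $\eps>0$. Consider either the incremental or the uniform process.
\begin{enumerate}[label=(\alph*)]
\item\label{pr:all} If $\beta(W)=0$ then a.a.s.\ $\kappa(G^m)=\delta(G^m)$ for all $m\le(1-\eps)m_*$. If $\beta(W)>0$ then a.a.s.\ $\kappa(G^m)\ge\min\{\delta(G^m),(\sigma(W)-\eps)n\}$ for all $m\le(1-\eps)m_*$.
\item\label{pr:hit} If $g_W(\alpha)=o(\alpha)$ then for every fixed $K$ the hitting times of $\kappa\ge K$ and of $\delta\ge K$ are a.a.s.\ finite and equal.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:main}. In Section~\ref{ssec:exact} we show that neither the condition $\esssup W<1$ nor the restriction $m\le(1-\eps)m_*$ can be dropped.

We turn to the conjectures. Both fail for the graphon called $U_2$ in~\cite{HV}, which is the indicator of $x/2\le y\le2x$. Indeed, order the types as $x_{(1)}<\dots<x_{(n)}$ and say that there is a gap at $j$ if $x_{(j+1)}>2x_{(j)}$. The components of $\RG(n,U_2)$ are the maximal runs without a gap. The ratios of consecutive uniform order statistics are independent, and a gap at $j$ has probability $2^{-j}$. Hence for $n\ge4$, with probability at least $\frac12\cdot\frac14\cdot\frac34$ the only gap is at $j=2$. The graph is then disconnected and has no isolated vertex. It is also the graph $G^{m_*}$ of the incremental process.

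This example is explained by the next theorem, which shows that the condition on $h_W$ is exactly the right one.

\begin{theorem}\label{thm:critical}
Let $W$ be a connected graphon with $g_W(\alpha)=O(\alpha)$ and let $K\in\NN$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{cr:h} $h_W(\alpha)=o(\alpha^2)$.
\item\label{cr:hit} In the uniform process the hitting times of $\kappa\ge K$ and of $\delta\ge K$ are a.a.s.\ equal (possibly both infinite).
\item\label{cr:A} Conjecture~\ref{conj:A} holds for $W$ and $K$.
\end{enumerate}
\end{theorem}

We can also say precisely which degree tails guarantee each conjecture.

\begin{theorem}\label{thm:tails}
Let $g:[0,1]\to[0,1]$ be nondecreasing and right-continuous with $g(0)=0$, and let $K\in\NN$. Let $\mathcal W_g$ be the class of connected graphons $W$ such that $g_W=g$ near $0$.
\begin{enumerate}[label=(\alph*)]
\item\label{ta:A} Conjecture~\ref{conj:A} holds for $K$ and all $W\in\mathcal W_g$ if and only if $g(\alpha)/\alpha\to0$ or $g(\alpha)/\alpha\to\infty$.
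\item\label{ta:B} Conjecture~\ref{conj:B} holds for $K$ and all $W\in\mathcal W_g$ if and only if $g(\alpha)/\alpha\to0$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:critical} and~\ref{thm:tails} are proved in Sections~\ref{sec:critical} and~\ref{sec:tails}. We do not characterize all individual graphons that satisfy the conjectures; see Section~\ref{ssec:open}.

\subsection{Comparison with~\cite{GKP} and~\cite{DF}}
The closest earlier result is \cite[Theorem~1.4]{GKP}. It is the case $K=1$ of Theorem~\ref{thm:process}\ref{pr:hit} for the uniform process. Theorem~\ref{thm:process} treats all $K$ simultaneously, including $K$ growing with $n$, and it treats the incremental process as well. Theorem~\ref{thm:critical} decides the question for the uniform process when $g_W(\alpha)=O(\alpha)$. For hitting times in regular host graphs with good expansion, and fixed $K$, see Diskin and Geisler~\cite{DG}.

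Devroye and Fraiman~\cite{DF} considered a \emph{kernel}, that is, a symmetric nonnegative $\Gamma\in L^1(\Omega^2)$, and the random graph $\RK(n,\Gamma)$ with edge probabilities $\min\{1,\frac{\ln n}{n}\Gamma(x_u,x_v)\}$. Degrees and connectedness of kernels are defined as for graphons. They proved that $\RK(n,\Gamma)$ is a.a.s.\ connected if $\Gamma$ is connected and continuous, $\essinf\deg_\Gamma>1$, and $\int\Gamma(x,y)^2\dd y$ is essentially bounded. In~\cite{HV} this was extended to $K$-connectivity for fixed $K$, and the continuity assumption was questioned. (Federico~\cite{Fed} studied a related Poissonian model.) We remove continuity and reach logarithmic connectivity.

\begin{theorem}\label{thm:kernel}
Let $\Gamma$ be a connected kernel such that $\essinf\deg_{\min\{\Gamma,M\}}>1$ for some constant $M$. Then there is $c>0$ such that a.a.s.\ $\kappa(\RK(n,\Gamma))\ge c\ln n$.
\end{theorem}

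The hypotheses of~\cite{DF} imply ours, because $\min\{\Gamma,M\}\ge\Gamma-\Gamma^2/M$.

\subsection{Notation and tools}
We write $\deg_W(x,X):=\int_XW(x,y)\dd y$. If $Y$ is a sum of independent $[0,1]$-valued random variables then
\begin{equation}\label{eq:lower}
\Pr[Y\le r]\le e^r\,\Exp[e^{-Y}]\le\exp(r-\Exp[Y]/2).
\end{equation}
If the summands are indicators and $j\in\NN$, then
\begin{equation}\label{eq:upper}
\Pr[Y\ge j]\le \Exp[Y]^j/j!\le(e\Exp[Y]/j)^j .
\end{equation}
Harris's inequality~\cite{Har} says that an increasing and a decreasing event in independent random variables are nonpositively correlated. Finner's inequality~\cite{Fin} says that if each of a family of independent random variables influences at most two of the events $E_i$, then $\Pr[\bigcap_i E_i]\le\prod_i\Pr[E_i]^{1/2}$. Thus a random graph $G$ with independent edges satisfies
\begin{equation}\label{eq:finner}
\Pr[\delta(G)\ge K]\le\exp\Big(-\tfrac12\sum_v\Pr[\deg_G(v)<K]\Big).
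\end{equation}

\section{Proof of Theorems~\ref{thm:static}, \ref{thm:process} and~\ref{thm:kernel}}\label{sec:main}
We treat both processes together in continuous time. Let $V:=[n]$. Given the types, put $w_{uv}:=W(x_u,x_v)$ for $u\ne v$, and $w_{vv}:=0$. Give the pairs independent \emph{clocks} $\tau_{uv}\in(0,\infty]$ with distribution functions
\[
p_{uv}(t):=\min\{t,1\}\,w_{uv}\quad\text{(uniform clocks)}\qquad\text{or}\qquad p_{uv}(t):=1-e^{-tw_{uv}}\quad\text{(exponential clocks)}.
\]
Let $G_t$ consist of the pairs with $\tau_{uv}\le t$. With uniform clocks $G_1\sim\RG(n,W)$, and the edges arrive as in the uniform process. With exponential clocks they arrive as in the first $m_*$ steps of the incremental process, by memorylessness. In both cases
\begin{equation}\label{eq:p}
p_{uv}(t)\le tw_{uv}\ \text{ for all $t$},\qquad p_{uv}(t)\ge1-e^{-tw_{uv}}\ge tw_{uv}/2\ \text{ for $t\le1$}.
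\end{equation}
We write $\deg_t(v)$ for the degree in $G_t$, and $N_t(A)$ for the set of vertices outside $A$ with a neighbour in $A$ in $G_t$. The three theorems follow from the next statement.

\begin{proposition}\label{prop:main}
Let $W$ be connected and tame, $T>0$ and $\eps\in(0,1)$. Put $s:=1$ if $\beta(W)=0$, and $s:=\sigma(W)-\eps$ otherwise.
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} A.a.s.\ $\kappa(G_t)\ge\min\{(1-\eps)\delta(G_t),sn\}$ for all $t\le T$.
\item\label{main:b} If there is a constant $\theta<1$ such that almost surely $p_{uv}(T)\le\theta$ for all $uv$, then a.a.s.\ $\kappa(G_t)\ge\min\{\delta(G_t),sn\}$ for all $t\le T$.
\end{enumerate}
\end{proposition}

As in~\cite{HV}, we separate cuts with a small side from cuts with two large sides. The main work is Lemma~\ref{lem:small}, which handles small sides for deterministic weights. Lemma~\ref{lem:sample} verifies its hypotheses for sampled weights, and Lemma~\ref{lem:large} handles large sides.

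\subsection{Small sets}
In this subsection $w:V^2\to[0,1]$ is an arbitrary fixed symmetric function vanishing on the diagonal. Put
\[
D_v:=\sum_uw_{uv},\qquad L(r):=\{v:D_v\le r\},\qquad w(A,A'):=\sum_{u\in A}\sum_{v\in A'}w_{uv}.
\]
The discrete counterpart of tameness consists of the conditions
\begin{align}
|L(r)|&\le Cr&&\text{for all }r\ge1,\label{H1}\tag{H1}\\
w(L(r),L(r))&\le\xi r^2&&\text{for all }1\le r\le\gamma_0n.\label{H2}\tag{H2}
\end{align}

\begin{lemma}\label{lem:small}
For all $C\ge1$, $T>0$ and $\eps,\theta\in(0,1)$ there is $\xi>0$ such that for every $\gamma_0>0$ there is $\gamma>0$ with the following property. If $w$ satisfies \eqref{H1} and~\eqref{H2}, then with probability at least $1-\eps$, for all $t\le T$ and all $A\subseteq V$ with $1\le|A|\le\gamma n$,
\[
|N_t(A)|\ge(1-\eps)\delta(G_t).
\]
If in addition $p_{uv}(T)\le\theta$ for all $uv$, then the same holds with $|N_t(A)|\ge\delta(G_t)$.
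\end{lemma}

\begin{proof}
We define events (E1)--(E6), each failing with probability at most $\eps/6$. The constants are chosen in the order $\Lambda,\ell,B,M,\eta,R,Q,\rho,\xi,\gamma$. None of them depends on $n$ or $w$, and only $\gamma$ depends on $\gamma_0$. We shall have $\xi\le1/(1024C)$ and $\gamma\le\gamma_0/8$.

By~\eqref{H1} we have $|L(r)|\le C(1+r)$ for all $r\ge0$. Hence for $a>0$,
\begin{equation}\label{eq:laplace}
\sum_ve^{-aD_v}=\int_0^\infty ae^{-ar}|L(r)|\dd r\le C(1+1/a).
\end{equation}
(Laplace transforms of the degree distribution are also central to~\cite{GKP}.) By~\eqref{eq:lower} and~\eqref{eq:p},
\begin{equation}\label{eq:deg}
\Pr[\deg_t(v)\le r]\le\exp(r-tD_v/4)\qquad\text{for }t\le1.
\end{equation}

\smallskip\noindent\emph{Step 1: a time at which the minimum degree is still below $K$.}
For $K\in\NN$ let $\lambda_K(t):=\sum_v\Pr[\deg_t(v)<K]$. This function is continuous and nonincreasing. By~\eqref{eq:deg} and~\eqref{eq:laplace},
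\[
\lambda_K(\tfrac12)\le|L(16K)|+\sum_ve^{-D_v/16}\le33CK.
\]
Choose $\Lambda\ge33C$ with $\sum_{K\ge1}e^{-\Lambda K/2}\le\eps/6$, and put $t_K:=\min\{t\ge0:\lambda_K(t)\le\Lambda K\}$. Then $t_K\le\frac12$. Either $t_K=0$ and $G_{t_K}$ is edgeless, or $\lambda_K(t_K)=\Lambda K$. So by~\eqref{eq:finner} the following event fails with probability at most $\eps/6$.
\begin{enumerate}[label=(E\arabic*)]
\item $\delta(G_{t_K})<K$ for all $K\in\NN$.
\end{enumerate}

\smallskip\noindent\emph{Step 2: counting sets with few neighbours.}
Put $\ell:=30C$ and $B:=2e^{2\ell}\Lambda$. We claim that for all $K\in\NN$ and $1\le k\le\gamma n$,
\begin{equation}\label{eq:count}
\sum_{|A|=k}\Pr\big[|N_{t_K}(A)|<K\big]\le e^{BK}2^{-k}.
\end{equation}
Write $t:=t_K$. We use that $\sum_{|A|=k}\prod_{v\in A}a_v\le(\sum_va_v)^k/k!$ for nonnegative $a_v$.

Suppose first that $tk\le\ell$. If $|N_t(A)|<K$ then each $v\in A$ has fewer than $K$ neighbours outside $A$, and these $k$ events are independent. Independently of its edges leaving $A$, the vertex $v$ has no neighbour in $A$ with probability at least $(1-t)^k\ge e^{-2\ell}$. So the event for $v$ has probability at most $e^{2\ell}\Pr[\deg_t(v)<K]$. The sum in~\eqref{eq:count} is therefore at most
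\[
\frac{(e^{2\ell}\Lambda K)^k}{k!}=2^{-k}\frac{(BK)^k}{k!}\le2^{-k}e^{BK}.
\]

Suppose now that $tk>\ell$, so that $k>2\ell$. Let $\vol(A):=\sum_{v\in A}D_v$. By~\eqref{H1}, at most $k/2$ vertices lie in $L(k/(2C))$, and hence $\vol(A)\ge k^2/(4C)$. Since $|A\setminus L(8k)|\le\vol(A)/(8k)$, condition~\eqref{H2} gives
\[
w(A,A)\le64\xi k^2+2k|A\setminus L(8k)|\le(256C\xi+\tfrac14)\vol(A)\le\tfrac12\vol(A).
\]
Thus $w(A,V\setminus A)\ge\vol(A)/2$.

Put $z:=e^{-\ell}$. The events $\{y\in N_t(A)\}$ for $y\notin A$ are independent. By~\eqref{eq:p},
\[
\Pr[y\notin N_t(A)]\le e^{-tw(A,\{y\})}\le b_y,\qquad\text{where }b_y:=z^{w(A,\{y\})/k}\in[z,1].
\]
For $b\in[z,1]$ we have $z+(1-z)b\le\sqrt b$. Indeed, the right side is concave, and the inequality holds at both endpoints because $z\le\frac14$. By Markov's inequality for $z^{|N_t(A)|}$,
\[
\Pr[|N_t(A)|<K]\le z^{-K}\prod_{y\notin A}\big(z+(1-z)b_y\big)\le e^{\ell K}\exp\Big(-\frac{\ell\,w(A,V\setminus A)}{2k}\Big)\le e^{\ell K}\prod_{v\in A}e^{-\ell D_v/(4k)}.
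\]
By~\eqref{eq:laplace}, $\sum_ve^{-\ell D_v/(4k)}\le5Ck/\ell=k/6$. The sum in~\eqref{eq:count} is thus at most $e^{\ell K}(k/6)^k/k!\le e^{BK}2^{-k}$. This proves~\eqref{eq:count}.

Choose $M\in\NN$ with $\sum_{K\ge1}(e^B2^{-M})^K\le\eps/6$. By~\eqref{eq:count}, the following event fails with probability at most $\eps/6$.
\begin{enumerate}[label=(E\arabic*),start=2]
\item $|N_{t_K}(A)|\ge K$ for all $K\in\NN$ and all $A$ with $MK<|A|\le\gamma n$.
\end{enumerate}

Call $(t,A)$ a \emph{violation} if $t\le T$, $1\le|A|\le\gamma n$, the graph $G_t[A]$ is connected, and $|N_t(A)|<\delta(G_t)$. Replacing a set $A$ by a component of $G_t[A]$ does not enlarge $N_t(A)$, so it suffices to consider violations. For a violation write $K:=\delta(G_t)$ and $k:=|A|$. Clearly $k\ge2$. On (E1) we have $t>t_K$, so on (E1) and (E2),
\begin{equation}\label{eq:viol}
|N_{t_K}(A)|<K\qquad\text{and}\qquad 2\le k\le MK.
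\end{equation}

For a vertex $u$, order the other vertices $y$ by increasing $\tau_{uy}$, breaking ties by label. Let $F_K(u)$ be the set of the first $K$ of them. Let $F_K(u,v)$ be the set of the first $K$ of them that differ from $v$ (all of these if there are fewer). The set $F_K(u,v)$ does not depend on the clocks at $v$, and it contains $F_K(u)\cap F_K(v)$. In a violation, $F_K(u)$ consists of neighbours of $u$ in $G_t$. Hence $F_K(u)\subseteq A\cup N_t(A)$ for every $u\in A$.

\smallskip\noindent\emph{Step 3: early times.}
For $\eta\in(0,1)$ consider the following event.
\begin{enumerate}[label=(E\arabic*),start=3]
\item There are no $K\in\NN$, set $A$ with $|A|\le\gamma n$, and distinct $u,v\in A$, such that $|N_{t_K}(A)|<K$ and $v$ has at least $K/(2M+2)$ neighbours in $F_K(u,v)\cup\{u\}$ in $G_\eta$.
\end{enumerate}
Fix $K,A,u,v$ and condition on all clocks not at $v$. The first requirement is increasing in the clocks at $v$. The second is decreasing, and by~\eqref{eq:p} it has conditional probability at most $2^{K+1}\eta^{K/(2M+2)}$. By Harris's inequality and~\eqref{eq:count}, (E3) fails with probability at most
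\[
\sum_{K\ge1}\sum_{k\ge1}k^2e^{BK}2^{-k}\cdot2^{K+1}\eta^{K/(2M+2)}=12\sum_{K\ge1}\big(2e^B\eta^{1/(2M+2)}\big)^K.
\]
Choose $\eta$ so that this is at most $\eps/6$.

We claim that on (E1)--(E3) there is no violation with $t\le\eta$. Suppose there is one. If $K=1$ then any two adjacent vertices $u,v\in A$ contradict (E3). If $K\ge2$ then the $k$ sets $F_K(u)$, $u\in A$, have size $K$ and lie in a set of size at most $k+K-1$. By the Cauchy--Schwarz inequality, summing over ordered pairs in $A$,
\[
\sum_{u\ne v}|F_K(u)\cap F_K(v)|\ge\frac{(kK)^2}{k+K-1}-kK=k(k-1)\,\frac{K(K-1)}{k+K-1}\ge k(k-1)\,\frac{K}{2M+2}.
\]
So some pair has $|F_K(u)\cap F_K(v)|\ge K/(2M+2)$. Together with~\eqref{eq:viol}, this contradicts (E3).

\smallskip\noindent\emph{Step 4: late times.}
For $R\ge1$ consider the following event.
\begin{enumerate}[label=(E\arabic*),start=4]
\item For all $j\in\NN$, every vertex $v$ with $\deg_\eta(v)\le j$ lies in $L(Rj)$.
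\end{enumerate}
By~\eqref{eq:deg} and~\eqref{eq:laplace} it fails with probability at most $C(1+8/\eta)\sum_{j\ge1}e^{j-\eta Rj/8}$. Choose $R$ so that this is at most $\eps/6$, and put $Q:=(M+1)R$. Next choose $0<\rho\le\min\{\eps/2,(1-\theta)/8\}$ so small that
\[
\sum_{K\ge1/(2\rho)}(CQK)^2e^{-(1-\theta)^2K/2}\le\eps/6 .
\]
If $p_{uv}(T)\le\theta$ for all $uv$, then by~\eqref{H1} and Hoeffding's inequality this sum bounds the failure probability of the next event. Otherwise we do not use this event.
\begin{enumerate}[label=(E\arabic*),start=5]
\item For all $K\ge1/(2\rho)$ and distinct $u,v\in L(QK)$, the vertex $v$ has fewer than $(1+\theta)K/2$ neighbours in $F_K(u,v)$ in $G_T$.
\item For all $K\in\NN$ with $QK\le\gamma_0n$, the set $L(QK)$ spans fewer than $\rho^2K^2$ edges of $G_T$.
\end{enumerate}
The expected number of edges in (E6) is at most $T\xi Q^2K^2$, by~\eqref{H2} and~\eqref{eq:p}. By~\eqref{eq:upper}, (E6) fails with probability at most $\sum_{K\ge1}(eT\xi Q^2/\rho^2)^{\lceil\rho^2K^2\rceil}$. This tends to $0$ with $\xi$, and we choose $\xi$ to make it at most $\eps/6$. Finally, put $\gamma:=\min\{\gamma_0/8,2\rho\gamma_0/Q\}$.

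Assume that all these events hold, and let $(t,A)$ be a violation. By Step~3 we have $t>\eta$. By~\eqref{eq:viol}, all vertices of $A$ have degree at most $(M+1)K$ in $G_t$, and hence in $G_\eta$. So $A\subseteq L(QK)$ by (E4).

The average degree of $G_t[A]$ is at most $2\rho K$. This is trivial if $k\le2\rho K$. Otherwise $QK\le Q\gamma n/(2\rho)\le\gamma_0n$, and (E6) bounds the average degree by $2\rho^2K^2/k\le\rho K$.

Let $u$ and $v$ have the smallest and the second smallest degree in $G_t[A]$. Then $u$ has at least $(1-2\rho)K\ge(1-\eps)K$ neighbours outside $A$, which proves the first assertion.

For the second assertion, note that $G_t[A]$ is connected and $k\ge2$. So its average degree is at least $1$, and $K\ge1/(2\rho)$. The degrees of $u$ and $v$ in $G_t[A]$ sum to at most $4\rho K$. Hence $F_K(u)\setminus A$ and $F_K(v)\setminus A$ have total size at least $2K-4\rho K$. Both lie in $N_t(A)$, which has fewer than $K$ elements. Therefore
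\[
|F_K(u)\cap F_K(v)|\ge(1-4\rho)K\ge(1+\theta)K/2,
\]
contrary to (E5). So in this case there is no violation at all.
\end{proof}

\subsection{The sampled weights}
From now on $w_{uv}=W(x_u,x_v)$ again.

\begin{lemma}\label{lem:sample}
Let $W$ be tame. For every $\eps>0$ there is $C\ge1$ such that for every $\xi>0$ there is $\gamma_0>0$ for which, for all $n\ge2$, conditions \eqref{H1} and~\eqref{H2} hold with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Fix $C_0\ge1$ with $g_W(\alpha)\le C_0\alpha$ for all $\alpha>0$. Put $d_v:=n\deg_W(x_v)$ and $L^*(r):=\{v:d_v\le r\}$. Then $|L^*(r)|$ is binomial with mean at most $C_0r$. By~\eqref{eq:upper}, for a large integer $C_1$, with probability at least $1-\eps/3$ we have $|L^*(2^j)|\le C_12^j$ for all $j\ge0$.

Given $x_v$, the number $D_v$ is a sum of independent $[0,1]$-valued variables with total mean at least $d_v/2$. By~\eqref{eq:lower}, $\Pr[D_v\le d_v/8\mid x_v]\le e^{-d_v/8}$. For an integer $b\ge8$, the expected number of vertices with $d_v>b$ and $D_v\le d_v/8$ is thus at most $\sum_{j\ge b}C_0(j+1)e^{-j/8}$. Choose $b$ so that this is at most $\eps/3$. If there is no such vertex then $L(r)\subseteq L^*(br)$ for all $r\ge1$. This gives~\eqref{H1} with $C:=2C_1b$.

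Given $\xi$, put $\xi':=\xi/(4b^2)$. Let $0<\zeta\le\xi'/2$, and take $\alpha_0>0$ with $h_W(\alpha)\le\zeta\alpha^2$ for all $\alpha\le\alpha_0$. For $1\le r\le\alpha_0n$ let $Y_r:=w(L^*(r),L^*(r))$. Then $\Exp[Y_r]\le n^2h_W(r/n)\le\zeta r^2$. Terms of $Y_r$ that belong to disjoint pairs are independent, so
\[
\mathrm{Var}[Y_r]\le2n^2h_W(r/n)+4n^3g_W(r/n)h_W(r/n)\le6C_0\zeta r^3 .
\]
By Chebyshev's inequality, $\Pr[Y_r>\xi'r^2]\le24C_0\zeta/(\xi'^2r)$. For small $\zeta$, the sum of these bounds over $r=1,2,4,\dots$ is at most $\eps/3$. Put $\gamma_0:=\alpha_0/(2b)$. For $1\le r\le\gamma_0n$ take a power of two $r'\in[br,2br)$. Outside the exceptional events, $w(L(r),L(r))\le Y_{r'}\le\xi r^2$.
\end{proof}

\subsection{Large sets}
The next lemma adapts to vertex cuts a result of Janson~\cite{Jan} on edge cuts, which plays the corresponding role in~\cite{HV}.

\begin{lemma}\label{lem:large}
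Let $W$ be connected and $\gamma,\eps>0$. There is $s_0>0$ with $s_0\ge\sigma(W)-\eps$ such that a.a.s.\ the following holds for all $t$ with $\delta(G_t)\ge1$. If $A,A'\subseteq V$ are disjoint sets of size at least $\gamma n$ with no edge of $G_t$ between them, then $n-|A|-|A'|>s_0n$.

Moreover, if $\beta(W)>0$ then $\sigma(W)>0$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of pairs of functions $f,f':\Omega\to[0,1]$ with $f+f'\le1$ and $\int f,\int f'\ge\gamma$. It is weakly compact in $L^2\times L^2$. The form $\Phi(f,f'):=\iint W(x,y)f(x)f'(y)\dd x\dd y$ is weakly continuous on $\mathcal F$, because the integral operator of $W$ is compact. Let $s_\gamma$ be the minimum of $1-\int f-\int f'$ over the pairs in $\mathcal F$ with $\Phi(f,f')=0$, and let $s_\gamma:=1$ if there are none.

Take a minimizing pair, if there is one. Then $W=0$ almost everywhere on $\{f>0\}\times\{f'>0\}$. Split the intersection of these two sets into halves of equal measure, and keep one half in each. We get disjoint sets $X,Y$ of positive measure, with the same union as before, such that $W=0$ almost everywhere on $X\times Y$. Thus $s_\gamma\ge1-\mu(X)-\mu(Y)$. The right side is at least $\sigma(W)$, and it is positive because $W$ is connected. So we can choose $s_0\in(0,s_\gamma)$ with $s_0\ge\sigma(W)-\eps$. By compactness there is $c>0$ such that $\Phi\ge c$ on all pairs in $\mathcal F$ with $1-\int f-\int f'\le s_0$.

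By the Second Sampling Lemma \cite[Lemma~10.16]{Lov}, the cut distance between the weighted graph $w$ and $W$ tends to $0$ in probability. Hence a.a.s.\ $w(A,A')\ge cn^2/2$ for all disjoint $A,A'$ of size at least $\gamma n$ with $n-|A|-|A'|\le s_0n$. Put $t_0:=\ln n/(4n)$. Given such weights, by~\eqref{eq:p} the probability that one of these pairs is joined by no edge of $G_{t_0}$ is at most $3^n\exp(-t_0cn^2/2)=o(1)$. Each vertex is isolated in $G_{t_0}$ with probability at least $(1-t_0)^n\ge n^{-1/2}$. So by~\eqref{eq:finner}, a.a.s.\ $\delta(G_t)\ge1$ implies $t>t_0$. This proves the first part.

For the second part, write $\beta:=\beta(W)$ and let $X,Y$ be as in the definition of $\sigma(W)$, with $1-\mu(X)-\mu(Y)<\beta/2$. Almost every $x\in X$ satisfies $\beta\le\deg_W(x)\le1-\mu(Y)$, so $\mu(X)>\beta/2$. Likewise $\mu(Y)>\beta/2$. Hence $\sigma(W)\ge\min\{\beta/2,s_{\beta/2}\}>0$.
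\end{proof}

\subsection{Putting it together}
\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $0<\eps'\le\eps$. Apply Lemmas~\ref{lem:sample} and~\ref{lem:small} with $\eps'$, choosing $C,\xi,\gamma_0,\gamma$ in this order. Then apply Lemma~\ref{lem:large} with $\gamma$ and $\eps$. All conclusions hold with probability at least $1-2\eps'-o(1)$. The graph $G_T$ is sampled from a graphon bounded by $TW$. So if $\beta(W)=0$, we may also assume that $\delta(G_T)\le s_0n$, by Theorem~\ref{thm:HV}\ref{HV:lin}.

Let $t\le T$. There is nothing to prove if $\delta(G_t)=0$ or $G_t$ is complete. Otherwise, removing a minimum vertex cut leaves two nonempty sets $A,A'$ with no edge between them, where $|A|\le|A'|$. If $|A|\le\gamma n$ then $\kappa(G_t)\ge|N_t(A)|$, and Lemma~\ref{lem:small} gives the required bound. If $|A|>\gamma n$ then $\kappa(G_t)>s_0n$. This is impossible if $\beta(W)=0$, and it gives $\kappa(G_t)\ge sn$ if $\beta(W)>0$. As $\eps'$ was arbitrary, the proposition follows.
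\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Use Proposition~\ref{prop:main} with uniform clocks and $t=T=1$. Together with Theorem~\ref{thm:HV}\ref{HV:lin} and Lemma~\ref{lem:large}, it gives (a), (c), the positivity of $\sigma(W)$ and the lower bound in (b). For the upper bound in (b), recall that $\kappa\le\delta$. Also, if $X,Y$ are as in the definition of $\sigma(W)$, then a.a.s.\ the $(1-\mu(X)-\mu(Y)+o(1))n$ vertices with types outside $X\cup Y$ form a vertex cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
We may assume $\eps<1$. By the law of large numbers, $e(G_T)/m_*$ converges in probability. The limit is $T$ for uniform clocks and $T\le1$, and it is $\int(1-e^{-TW})/\mu^2(\{W>0\})$ for exponential clocks. Take $T:=1-\eps/2$ in the first case and a large constant $T$ in the second. Then a.a.s.\ each $G^m$ with $m\le(1-\eps)m_*$ equals $G_t$ for some $t\le T$. Proposition~\ref{prop:main}\ref{main:b} applies with $\theta=T$ or $\theta=1-e^{-T}$, respectively, and gives~\ref{pr:all}.

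For~\ref{pr:hit}, note that $G_{1/2}$ is sampled from a graphon that is at least $W/4$. So a.a.s.\ $\delta(G_{1/2})\ge K$, by Theorem~\ref{thm:HV}\ref{HV:con}. Now apply Proposition~\ref{prop:main}\ref{main:b} with $T=\theta=\frac12$ and with $\eps$ so small that $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The graphon $W:=\min\{\Gamma,M\}/M$ is connected, and $\lambda:=M\beta(W)>1$. In particular, $W$ is tame. Use uniform clocks and $t:=M\ln n/n$. We can couple so that $G_t\subseteq\RK(n,\Gamma)$. Given its type, a vertex of $G_t$ has a binomial degree with mean at least $(\lambda-o(1))\ln n$. So for $z\in(0,1)$,
\[
\Pr[\deg_t(v)\le c\ln n]\le z^{-c\ln n}\,n^{-(1-z)\lambda+o(1)}.
\]
Choose $z$ with $(1-z)\lambda>1$, and then $c>0$ so that this is $o(1/n)$. Then a.a.s.\ $\delta(G_t)\ge c\ln n$. Proposition~\ref{prop:main}\ref{main:b} with $T=\theta=\frac12$ and $\eps<\sigma(W)$ finishes the proof.
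\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}\label{sec:critical}
Assume~\ref{cr:h}. Apply Proposition~\ref{prop:main}\ref{main:a} with uniform clocks, $T=1$, and $\eps<1/K$ so small that $s>0$. A.a.s., whenever $\delta(G_t)\ge K$ we have $\kappa(G_t)>K-1$. This is~\ref{cr:hit}. Next, \ref{cr:hit} implies~\ref{cr:A}: if $\delta\ge K>\kappa$ in $\RG(n,W)$, then exactly one of the two hitting times is finite.

It remains to show that if~\ref{cr:h} fails then so does~\ref{cr:A}. We shall plant a component on $2K$ vertices while keeping all other degrees at least $K$. Fix $C_0\ge1$ with $g_W(\alpha)\le C_0\alpha$ for all $\alpha>0$. We use the following version of \cite[Lemma~7]{HV}, for which we give a short proof.

\begin{lemma}\label{lem:Z}
For every $\alpha>0$ there is a set $Z\supseteq S_W(\alpha)$ with $\mu(Z)\le5C_0\alpha$ such that $\deg_W(x,\Omega\setminus Z)\ge\frac14\deg_W(x)$ for all $x\notin Z$.
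\end{lemma}

\begin{proof}
Let $Z_0:=S_W(\alpha)$, $Z_{j+1}:=Z_j\cup\{x:\deg_W(x,Z_j)>\frac34\deg_W(x)\}$ and $Z:=\bigcup_jZ_j$. The degree condition is immediate. Put $Y:=Z\setminus Z_0$ and $\vol(X):=\int_X\deg_W$. Each element of $Y$ sends more than three quarters of its degree to elements that entered strictly earlier. By the symmetry of $W$,
\[
\tfrac34\vol(Y)\le\int_{Y\times Z_0}W+\tfrac12\int_{Y\times Y}W\le\vol(Z_0)+\tfrac12\vol(Y).
\]
Hence $\alpha\mu(Y)\le\vol(Y)\le4\vol(Z_0)\le4C_0\alpha^2$, and $\mu(Z)\le5C_0\alpha$.
\end{proof}

Since~\ref{cr:h} fails and $h_W$ is monotone, there is $c>0$ such that $h_W(1/n)\ge c/n^2$ for infinitely many $n$. Take such an $n$, large, and put $S:=S_W(1/n)$. Then $\sqrt c/n\le\mu(S)\le C_0/n$. Choose an integer $b\ge16K$, independent of $n$, with
\begin{equation}\label{eq:b}
2e^K\sum_{j\ge b}C_0(j+1)e^{-j/32}\le\tfrac12 .
\end{equation}
Let $Z$ be given by Lemma~\ref{lem:Z} for $\alpha=b/n$, and put $a:=5C_0b+2K$.

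Fix a set $I\subseteq[n]$ of size $2K$ and a partition of $I$ into two halves. By two applications of Jensen's inequality, the probability that all types in $I$ lie in $S$ and all $K^2$ pairs between the halves are edges is at least
\[
\mu(S)^{2K}\Big(\frac{h_W(1/n)}{\mu(S)^2}\Big)^{K^2}\ge c'n^{-2K},\qquad\text{where }c':=c^K(c/C_0^2)^{K^2}.
\]
Condition on this event and on the types in $I$. Call a vertex $v\notin I$ \emph{accepted} if $x_v\notin Z$ and $v$ has no neighbour in $I$. A vertex of type $y$ is accepted with probability
\[
\psi(y):=\mathbf 1_{\{y\notin Z\}}\prod_{i\in I}(1-W(x_i,y)).
\]
We have $\int\psi\ge1-a/n\ge\frac12$. So all vertices outside $I$ are accepted with probability at least $e^{-2a}$.

Condition on this as well. The types outside $I$ are now independent with density $\psi/\int\psi\le2\cdot\mathbf 1_{\Omega\setminus Z}$, and the edges among them are generated as usual. For $x\notin Z$ we have $\deg_W(x)>b/n\ge16K/n$, and so
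\[
\int W(x,y)\psi(y)\dd y\ge\deg_W(x,\Omega\setminus Z)-\frac{2K}n\ge\frac18\deg_W(x).
\]
A vertex of type $x$ outside $I$ therefore has a binomial degree with mean at least $n\deg_W(x)/16$. By~\eqref{eq:lower}, this degree is less than $K$ with probability at most $\exp(K-n\deg_W(x)/32)$. By~\eqref{eq:b}, the expected number of vertices outside $I$ with degree less than $K$ is at most $\frac12$.

Altogether, with probability at least $\frac12c'e^{-2a}n^{-2K}$, the graph has minimum degree at least $K$, the set $I$ is a component, and $I$ is exactly the set of vertices with types in $S$. The last property makes these events disjoint for different $I$. Hence
\[
\Pr[\delta(G)\ge K\text{ and }\kappa(G)=0]\ge\binom n{2K}\cdot\tfrac12c'e^{-2a}n^{-2K}.
\]
The right side is bounded away from $0$, so~\ref{cr:A} fails.\qed

\section{Proof of Theorem~\ref{thm:tails}}\label{sec:tails}
The ``if'' parts follow from Theorem~\ref{thm:HV}\ref{HV:iso},\ref{HV:con} and Theorem~\ref{thm:process}\ref{pr:hit}. We prove both ``only if'' parts by one construction. We assume that $\limsup g(\alpha)/\alpha>0$, and in part~\ref{ta:A} also that $\liminf g(\alpha)/\alpha<\infty$.

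\subsection{The construction}
Let $x_0:=\min\{\frac18,g(\frac18)\}>0$. For $x\in(0,x_0]$ put $q(x):=\min\{\alpha:g(\alpha)\ge x\}$. Then $q$ is nondecreasing, $0<q\le\frac18$, and $q(x)\le\alpha$ if and only if $x\le g(\alpha)$. Let
\[
u(x):=q(x)\ \text{ in part~\ref{ta:A}},\qquad u(x):=\max\{q(x),x\}\ \text{ in part~\ref{ta:B}},
\]
and put $a_j:=2^ju(2^{-j})$ for large $j$.

Suppose that $\alpha$ is small. If $g(\alpha)\ge c\alpha$ and $2^{-j}\in(c\alpha/2,c\alpha]$, then $2^jq(2^{-j})\le2/c$. If $g(\alpha)\le c\alpha$ and $2^{-j}\in(c\alpha,2c\alpha]$, then $2^jq(2^{-j})\ge1/(2c)$. Hence in both parts there is $C\ge1$ with $\liminf a_j<C$ and $\limsup a_j>1/C$.

There are infinitely many $j$ with $a_j\le C$ and $a_{j+1}\ge1/C$. This is clear if $a_j\le C$ for all large $j$, and otherwise $a_j\le C<a_{j+1}$ infinitely often. Let $J$ be an infinite set of such $j$, with $2^{-j}\le x_0$ for all $j\in J$ and $2^{j-j'}\ge8C^2$ for all $j'<j$ in $J$. For $j\in J$ put $I_j:=(2^{-j-1},2^{-j}]$. As $u$ is nondecreasing,
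\begin{equation}\label{eq:u}
u(x)\le C2^{-j}\ \text{ for }x\le2^{-j},\qquad u(x)\ge2^{-j}/(2C)\ \text{ for }x>2^{-j-1}.
\end{equation}

Define a graphon $W$ by the following rules and symmetry, with $W=0$ elsewhere.
\begin{itemize}
\item $W=1$ on $(x_0,1]^2$.
\item For $j\in J$ and $x,y\in I_j$, let $W(x,y):=2^j\min\{q(x),q(y)\}/C$. This is at most $1$ by~\eqref{eq:u}, and it contributes at most $q(x)/2$ to the degree of $x$.
\item For $x\in(0,x_0]$, let $W(x,y):=q(x)/u(x)$ for $y$ in an interval $P(x)$. If $x\notin\bigcup_{j\in J}I_j$ then $P(x):=(1-u(x),1]$. Otherwise $P(x):=(\frac12,\frac12+l(x)]$, where $l(x)\in[u(x)/2,u(x)]$ is chosen so that $\deg_W(x)=q(x)$.
\end{itemize}
Every $x\in(0,x_0]$ has degree $q(x)$ and has positive degree into $(x_0,1]$. Elements of $(x_0,1]$ have degree at least $\frac78$. So $W$ is connected and $g_W=g$ near $0$, that is, $W\in\mathcal W_g$.

\subsection{The bad event}
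Let $n=2^j$ with $j\in J$ large. Consider the event that the five disjoint intervals
\[
\big(0,\tfrac1{2n}\big],\qquad I_j,\qquad\big(\tfrac12,\tfrac12+\tfrac Cn\big],\qquad\big(\tfrac12+\tfrac Cn,\tfrac12+\tfrac{2C}n\big],\qquad\big(1-\tfrac1{2Cn},1\big]
\]
contain exactly $0$, $K+1$, $0$, $K$ and $K$ types, respectively. Their lengths are constant multiples of $1/n$, so the probability of this event has a positive limit.

On this event, consider the graph of visible pairs. The $K+1$ vertices with types in $I_j$ form a clique. They have no other neighbours, since their intervals $P(x)$ lie in the third interval. For a type $x\in(1/n,x_0]$, the interval $P(x)$ contains the fourth or the fifth interval, by~\eqref{eq:u} and the spacing of $J$. The vertices with types in $(x_0,1]$ form a clique of size at least $2K$. So the graph of visible pairs is disconnected and has minimum degree at least $K$. It is the graph $G^{m_*}$ of the incremental process, so Conjecture~\ref{conj:B} fails for $W$. This proves~\ref{ta:B}.

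In part~\ref{ta:A} we have $u=q$. So all the visible pairs used above are edges of $\RG(n,W)$ with probability one, except for the pairs inside $I_j$. By~\eqref{eq:u}, each of those is an edge with probability at least $1/(2C^2)$. Hence, with probability bounded away from $0$, the graph $\RG(n,W)$ is disconnected and has minimum degree at least $K$. This proves~\ref{ta:A}.\qed

\section{Concluding remarks}
\subsection{Exact equality can fail}\label{ssec:exact}
For $i\in\NN$ let $X_i:=(2^{-i-1},2^{-i}]$ and $Y_i:=(1-2^{-i/2-1},1]$. Let $W$ be the indicator of the union of $(\frac12,1]^2$ and all the sets $X_i^2$, $X_i\times Y_i$ and $Y_i\times X_i$. Then $W$ is connected, $\beta(W)=0$ and $g_W(\alpha)=O(\alpha^2)$.

For $n=2^i$, with probability bounded away from $0$, exactly two types lie in $X_i$ and none lies below $X_i$. The vertices with types in $Y_i$ then form a vertex cut, of size $k$ say, and the two vertices in $X_i$ have degree $k+1$. A.a.s.\ all other degrees exceed $k$ as well, since $Y_{i-1}\setminus Y_i$ contains a type and $(\frac12,1]$ contains about $n/2$ types. So $\kappa<\delta$ in $\RG(n,W)$, which here is the graph $G^{m_*}$ of both processes. Thus Theorem~\ref{thm:static}\ref{st:exact} needs an assumption such as $\esssup W<1$, and Theorem~\ref{thm:process}\ref{pr:all} does not extend to $m=m_*$.

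\subsection{The condition on $h_W$ alone is not enough}
Let $a_i:=2^{-10^i}$. Take pairwise disjoint sets $X_i,Y_i$ of measures $a_i$ and $a_i^2$, and let $H$ be the rest of $\Omega$. Put $W:=1$ on $H^2$ and on $X_i\times Y_i$, and $W:=a_i^6$ on $X_i\times H$. Extend this symmetrically, with $W=0$ elsewhere. Then $W$ is connected, and $h_W(\alpha)\le2\sum_{a_i\le\alpha}a_i^3=O(\alpha^3)$ for small $\alpha$.

Let $n=a_i^{-3}$. A.a.s.\ the sets $X_j,Y_j$ with $j>i$ contain no type, and each of those with $j\le i$ contains at least $1/(2a_i)$ types. The expected number of edges between $X_i$ and $H$ is at most $a_i$. So along this sequence $\RG(n,W)$ is a.a.s.\ disconnected, although its minimum degree tends to infinity. Hence the assumption $g_W(\alpha)=O(\alpha)$ cannot be removed from Theorem~\ref{thm:critical}.

\subsection{What remains open}\label{ssec:open}
Theorems~\ref{thm:HV} and~\ref{thm:critical} decide Conjecture~\ref{conj:A} for every connected graphon, except when $g_W(\alpha)/\alpha$ is unbounded without tending to infinity. For Conjecture~\ref{conj:B} we have no criterion for individual graphons with $\limsup g_W(\alpha)/\alpha>0$. Tameness is not such a criterion. To see this, take $g(\alpha)=\alpha$ in Section~\ref{sec:tails}, multiply $W$ on each $I_j^2$ by $2^{-j}$, and adjust $l(x)$ accordingly. The resulting graphon is tame, and the argument about visible pairs still applies. A criterion would have to take into account the very small positive values of $W$, which govern the incremental process at unbounded times.

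\end{document}
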